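\documentclass[10pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{notn}{Notation}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\theoremstyle{remark}
\newtheorem*{rk}{Remark}

\newcommand{\fn}{\mathbf{FN}_p}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\q}{\mathfrak{q}}

\begin{document}

\title{A short proof of the prime extension theorem for virtually nilpotent mod-$p$ Iwasawa algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be the finite-by-(nilpotent $p$-valuable) radical of a virtually nilpotent compact $p$-adic analytic group $G$. Woods proved that, for $k$ a finite field of odd characteristic $p$, every $G$-stable almost faithful prime ideal of $kH$ generates a prime ideal of $kG$. We give a short proof based on an Artin--Rees estimate. It needs no valuations, no control theorem and no reduction modulo the finite radical, and it applies to every prime $p$ and every field of characteristic $p$.
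\end{abstract}

\tableofcontents

\section*{Introduction}

Throughout, $p$ is a prime, $k$ is a field of characteristic $p$, and $G$ is a nilpotent-by-finite compact $p$-adic analytic group with completed group ring $kG$.

Among the open normal subgroups of $G$ that are finite-by-(nilpotent $p$-valuable) there is a largest one, $H = \fn(G)$ \cite[Theorem C]{woods-struct}. For an ideal $P$ of $kH$, put $P^\dagger = H\cap(1+P)$. The ideal is \emph{faithful} if $P^\dagger$ is trivial, and \emph{almost faithful} if $P^\dagger$ is finite. Our aim is to prove:

\begin{thmA}
If $P$ is a $G$-stable, almost faithful prime ideal of $kH$, then the ideal $PkG$ of $kG$ is prime.\qed
\end{thmA}

For $p>2$ and $k$ finite, this is the prime extension theorem of Woods \cite[Theorem A]{woods-ext}, on which the catenarity theorem of \cite{woods-cat} depends. The proof in \cite{woods-ext} starts from Ardakov's control theorem and his construction of valuations \cite[\S\S 7--8]{ardakov}. It builds a $G$-invariant $p$-valuation with a prescribed quotient, computes the graded ring of a crossed product with respect to an orbit of valuations, and handles the finite radical of $G$ by the untwisting theorems of \cite{woods-quot}. None of these ingredients is used here. We quote only textbook results on uniform groups and Noetherian rings, and one group-theoretic lemma from \cite{woods-struct} which serves to identify $H$.

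As in \cite{woods-ext}, and as usual for crossed products \cite[\S 12]{passman}, the task is to show that certain automorphisms are outer on a Goldie ring of quotients $\Q(-)$. Call a subgroup of $H$ \emph{good} if it is uniform, open and normal in $G$. Write $x^g = g^{-1}xg$.

\begin{thmB}
Every good subgroup $U$ contains a good subgroup $N$ with the following property. Let $\q$ be a faithful, $U$-stable prime ideal of $kN$, write $\overline{x}$ for the image of $x\in N$ in $kN/\q$, and let $g\in G\setminus H$. Then no unit $u$ of $\Q(kN/\q)$ satisfies $\overline{x}\,u = u\,\overline{x^g}$ for all $x\in N$.\qed
\end{thmB}

The idea is as follows. Let $J$ be the maximal ideal of $kN/\q$. If an element is central modulo $J^{\lambda+C}$, then conjugation by $u$ fixes it modulo $J^\lambda$, where $C$ depends only on $u$ (Lemma \ref{lem: estimate}). On the other hand, $g$ does not act unipotently on the Lie algebra of $G$. This yields a subgroup on which commutators with $N$ lie one $p$th power deeper than commutators with $g$ (Lemma \ref{lem: lattice}). In characteristic $p$, taking a $p$th power multiplies the $J$-adic order of $\overline{x}-1$ by at least $p$, and this eventually outweighs the constant $C$.

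Theorem A follows by restricting $P$ to $kN$ and localising; see \S\ref{sec: extension}.

Two ideas have antecedents in \cite{ardakov}. Growth along $p$-power sequences is central to the Mahler expansion arguments there and in \cite{jones}. Also, the use of Goldie rank in Lemma \ref{lem: restriction} is modelled on the reduction to non-splitting primes in \cite[\S 5]{ardakov}.

\section{Uniform subgroups}

\subsection{Preliminaries on uniform groups}

We use the following facts about a uniform pro-$p$ group $V$ \cite[Chapters 4 and 9]{DDMS}.

\begin{itemize}
\item[(U1)] $V$ is torsion-free. Its underlying set is also a Lie algebra over $\Zp$, free of rank $\dim V$, in which $nx = x^n$. Automorphisms of the group act linearly. Each $p^nV$ is an open, characteristic, uniform subgroup.
\item[(U2)] The additive and multiplicative cosets of $p^nV$ in $V$ coincide, and $xy\equiv x+y \pmod{p^{2n}V}$ for $x,y\in p^nV$.
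\item[(U3)] A $\Zp$-submodule $M$ of $V$ whose Lie brackets lie in $pM$ (in $4M$ if $p=2$) is a uniform subgroup, with the inherited Lie algebra structure.
\item[(U4)] For $y\in V$, the operator $\mathrm{ad}\,y$ is the logarithm of $x\mapsto yxy^{-1}$. Hence every subspace of $\Qp\otimes V$ stable under conjugation by $V$ is a Lie ideal.
\end{itemize}

Good subgroups exist by \cite[Corollary 8.34]{DDMS} and (U1), and if $V$ is good then so is $p^nV$. The group $G$ acts linearly on a good subgroup $V$ by conjugation, and we write $x(g-1)$ for the difference $x^g-x$ in the Lie algebra.

\subsection{A linear description of $\fn(G)$}

The next lemma is a variant of the descriptions of $\fn(G)$ in \cite[\S 3.2]{woods-ext}, with no hypothesis on the finite radical.

\begin{lem}\label{lem: radical}
Let $V$ be a good subgroup. Then $V$ is nilpotent, $H$ centralises $Z(V)$, and $H$ is the set of elements of $G$ that act unipotently on $V$.
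\end{lem}

\begin{proof}
Choose a finite normal subgroup $F$ of $H$ with $H/F$ nilpotent, of class $c$ say. As $V\cap F=1$, the group $V$ is nilpotent, and $[x,h_1,\dots,h_c]=1$ for all $x\in V$ and $h_i\in H$. Differentiating at $x=1$ gives $(h_1-1)\cdots(h_c-1)=0$ on $V$. So the chain of $G$-stable subspaces
$$L_0=\Qp\otimes V,\qquad L_{i+1}=\sum_{h\in H}L_i(h-1)$$
reaches zero. Let $K\geq H$ be the kernel of the action of $G$ on $\bigoplus_i L_i/L_{i+1}$. In characteristic zero, a unipotent operator of finite order is trivial. Since $G/H$ is finite, $K$ is therefore exactly the set of elements acting unipotently on $V$. For the same reason $K$ centralises $Z(V)$, a submodule on which it acts through the finite group $K/V$.

It remains to show that $K\leq H$. Let $D\leq K$ be the centraliser of $V$ in $G$. Then $K/D$ is a unitriangular group over $\Qp$, so it is torsion-free and nilpotent. The subgroup $Z(V)$ is central and of finite index in $D$, so $[D,D]$ is finite by Schur's theorem \cite[10.1.4]{rob}. Hence the torsion elements of $D$ form a subgroup $T$, normal in $G$, with $D/T$ torsion-free abelian; and $T$ is finite because $T\cap V=1$. Now $K$ centralises a subgroup of finite index in $D/T$, and hence all of $D/T$. Thus $K/T$ is torsion-free and nilpotent. Being torsion-free and compact $p$-adic analytic, it is a finitely generated pro-$p$ group. A finitely generated torsion-free nilpotent pro-$p$ group is $p$-valuable \cite[Lemma 2.3]{woods-struct}, so $K\leq H$ by the definition of $H$.
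\end{proof}

\subsection{Comparing two actions on a lattice}

\begin{lem}\label{lem: lattice}
Let $U$ be a good subgroup. There are a good subgroup $N\leq U$ and an integer $r\geq 0$ such that, for each $g\in G\setminus H$, some non-trivial uniform subgroup $M\leq N$ is normalised by $U$ and $g$ and satisfies:
\begin{itemize}
\item[(i)] $N$ acts trivially on $M/p^{r+1}M$;
\item[(ii)] every $U$-stable submodule of $M$ containing $M(g-1)$ contains $p^rM$.
\end{itemize}
\end{lem}

\begin{proof}
Put $d=\dim U$ and $e=[G:H]$. Let $p^r$ be the $p$-part of $e^d$, let $p^m$ be the $p$-part of the order of $GL_d(\mathbb{Z}/p^{r+1}\mathbb{Z})$, and take $N=p^mU$.

Given $g\in G\setminus H$ and an integer $j\geq m$, define submodules of $N$ by
$$W=p^jU(g-1)^d,\qquad M=\sum_{y\in U}W^y.$$
Both are $g$-stable, and they are nonzero by Lemma \ref{lem: radical}. By (U4), $\Qp\otimes M$ is closed under the Lie bracket. Increasing $j$ by one replaces $M$ by $pM$, so by (U3) we may fix $j$ large enough for $M$ to be a uniform subgroup.

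(i) As $M$ is free of rank at most $d$, the group $U$ acts on $M/p^{r+1}M$ through a $p$-group of order at most $p^m$. So $p^m$th powers act trivially.

(ii) As $g^e\in H$, Lemma \ref{lem: radical} gives $(g^e-1)^d=0$ on $U$. Hence $(1+g+\dots+g^{e-1})^d$ annihilates $W$. This polynomial in $g$ is congruent to $e^d$ modulo $g-1$, so $p^rW\subseteq W(g-1)\subseteq M(g-1)$. The $U$-conjugates of $p^rW$ span $p^rM$, and (ii) follows.
\end{proof}

\section{An adic estimate}

\textbf{The following notation is in force throughout this section.}

\begin{notn}
Let $N$ be a uniform group and $\q$ a prime ideal of $kN$. Put $R=kN/\q$, and let $J$ be the image in $R$ of the augmentation ideal.
\end{notn}

The ring $kN$ is complete for the filtration by powers of its augmentation ideal, and the associated graded ring is a polynomial ring over $k$ in $\dim N$ variables (\cite[Theorem 7.24]{DDMS} and extension of scalars). So $kN$ is Noetherian and its ideals are closed \cite[II.2]{LVO}. Consequently the $J$-adic filtration on $R$ is complete and separated, $\gr\,R$ is Noetherian, and each $R/J^\lambda$ is spanned over $k$ by the image of $N$.

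\subsection{Almost central elements}

\begin{lem}\label{lem: estimate}
Let $u$ be a unit of $\Q(R)$. There is an integer $C\geq 0$ with the following property, for all $\lambda\geq 0$. If $x,x'\in R$ satisfy $xu=ux'$, and $x$ is central modulo $J^{\lambda+C}$, then $x'\equiv x \pmod{J^\lambda}$.
\end{lem}

\begin{proof}
We first recall the Artin--Rees argument. Let $b\in R$ be regular. Choose finitely many elements $br_i$ whose symbols generate the right ideal $\gr(bR)$ of $\gr\,R$, and let $C_b$ bound the degrees of these symbols. If $by\in J^{\lambda+C_b}$, then successive approximation in the complete ring $R$ gives $by=\sum_i br_iy_i$ with all $y_i\in J^\lambda$. Cancelling $b$, we find $y\in J^\lambda$. The same argument applies to multiplication on the right by a regular element.

Now choose regular elements $a,a'\in R$ such that $b=au$ and $b'=ua'$ lie in $R$. Then $b$ is regular, so there is a constant $C$ for which
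$$bya'\in J^{\lambda+C}\implies y\in J^\lambda\qquad(y\in R,\ \lambda\geq 0).$$
We have $ab'=ba'$, and $xu=ux'$ gives $axb'=bx'a'$. If $x$ is central modulo $J^{\lambda+C}$, it follows that
$$bx'a'=axb'\equiv ab'x=ba'x\equiv bxa'\pmod{J^{\lambda+C}}.$$
Hence $x'-x\in J^\lambda$.
\end{proof}

\subsection{Outer automorphisms}

\begin{propn}\label{propn: outer}
Let $U$ and $N$ be as in Lemma \ref{lem: lattice}, let $\q$ be faithful and $U$-stable, and let $g\in G\setminus H$. Then no unit $u$ of $\Q(R)$ satisfies $\overline{x}\,u=u\,\overline{x^g}$ for all $x\in N$.
\end{propn}

\begin{proof}
Suppose that $u$ is such a unit. Take $C$ from Lemma \ref{lem: estimate}, take $r$ and $M$ from Lemma \ref{lem: lattice}, and put $M_n=p^nM$.

Let $\lambda_n\geq 1$ be the largest integer such that $\overline{x}-1\in J^{\lambda_n}$ for all $x\in M_n$. It exists because $M_n\neq 1$, $\q$ is faithful and $\bigcap_\lambda J^\lambda=0$. Every element of $M_{n+1}$ is the $p$th power of an element of $M_n$, and $\overline{x}^{\,p}-1=(\overline{x}-1)^p$, so
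$$\lambda_{n+1}\geq p\lambda_n.$$
In particular $\lambda_{n+1}-\lambda_n\to\infty$. Fix $n\geq r+1$ such that, with $\lambda=\lambda_{n+r}+1$, we have $\lambda_{n+r+1}\geq\lambda+C$. Consider the subgroup
$$K=\{x\in M_n \mid \overline{x}-1\in J^{\lambda}\}.$$
It contains $M_{n+r+1}$ but not $M_{n+r}$. It is normalised by $U$, since $U$ acts on $R$ by automorphisms preserving $J$. As $2n\geq n+r+1$, (U2) shows that addition and multiplication define the same group $M_n/M_{n+r+1}$. So $K$ is also a $\Zp$-submodule of $M_n$.

Let $x\in M_n$. By Lemma \ref{lem: lattice}(i) and (U2), $x^y\in xM_{n+r+1}$ for all $y\in N$. Hence $\overline{x}$ commutes with the image of $N$ modulo $J^{\lambda+C}$, and so is central modulo $J^{\lambda+C}$. Lemma \ref{lem: estimate} now gives $x^{-1}x^g\in K$, or in additive terms $x(g-1)\in K$.

Thus $p^{-n}K$ is a $U$-stable submodule of $M$ containing $M(g-1)$. By Lemma \ref{lem: lattice}(ii) it contains $p^rM$. So $K$ contains $M_{n+r}$, a contradiction.
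\end{proof}

\textit{Proof of Theorem B.} Combine Lemma \ref{lem: lattice} and Proposition \ref{propn: outer}.\qed

\begin{rk}
The hypothesis $p>2$ in \cite{woods-ext} is needed because the argument there sees an automorphism of a lattice only modulo $p$, and $-1\equiv 1\pmod 2$. Here we work modulo $p^{r+1}$, and $p=2$ is not exceptional.
\end{rk}

\section{Extending prime ideals}\label{sec: extension}

\subsection{Preliminaries on crossed products}

Let $R$ be a Noetherian ring and $R*F$ a crossed product with a finite group $F$. We need three standard facts.

\begin{itemize}
\item[(R1)] If $I$ is a prime ideal of $R*F$, then the minimal primes above $I\cap R$ form one $F$-orbit, and their intersection is $I\cap R$ \cite[Lemmas 14.1 and 14.2]{passman}.
\item[(R2)] If $R$ is semiprime, with minimal primes $\q_1,\dots,\q_t$, then $\Q(R)$ is the product of the simple Artinian rings $\Q(R/\q_i)$ \cite[\S\S 2.3 and 3.2]{MR}.
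\item[(R3)] If $R$ is semiprime, its regular elements form an Ore set of regular elements of $R*F$, with localisation $\Q(R)*F$ \cite[Lemma 37.7]{passman}. Extension and contraction are inverse bijections between the primes of $R*F$ that miss this set and the primes of $\Q(R)*F$ \cite[2.1.16(vii)]{MR}.
\end{itemize}

\subsection{Restriction to good subgroups}

\textbf{From now on, $P$ is a $G$-stable, almost faithful prime ideal of $kH$.}

\begin{lem}\label{lem: restriction}
There is a good subgroup $U$ such that, for every good subgroup $N\leq U$, the ideal $P\cap kN$ is semiprime and each minimal prime above it is faithful and $U$-stable.
\end{lem}

\begin{proof}
Let $s$ be the length of the Artinian ring $A=\Q(kH/P)$ as a right module over itself. Take any good subgroup $V$, and put $U=p^sV$. Let $N\leq U$ be good. By (R1), applied to $kH=kN*(H/N)$, the minimal primes $\q_1,\dots,\q_t$ above $P\cap kN$ form one $H$-orbit and have intersection $P\cap kN$.

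Let $I_i$ be the image of $\bigcap_{j\neq i}\q_j$ in the semiprime subring $kN/(P\cap kN)$ of $A$. Then $I_iI_j=0$ for $i\neq j$, while $I_i^2\neq 0$. So the right annihilators in $A$ of $I_1+\dots+I_i$, for $0\leq i\leq t$, form a strictly descending chain, and $t\leq s$. The $p$-group $V/N$ therefore permutes at most $s$ primes, and every $p^s$th power fixes them all. That is, each $\q_i$ is $U$-stable.

By Lemma \ref{lem: radical}, $H$ centralises $Z(N)$. So $\q_i^\dagger\cap Z(N)$ does not depend on $i$, and is contained in $\bigcap_j\q_j^\dagger=P^\dagger\cap N$. This last group is finite and torsion-free, hence trivial. A non-trivial normal subgroup of the nilpotent group $N$ meets $Z(N)$ non-trivially \cite[5.2.1]{rob}, so $\q_i^\dagger=1$.
\end{proof}

\subsection{The extension theorem}

\begin{notn}
Choose $U$ by Lemma \ref{lem: restriction}, and then $N\leq U$ by Theorem B. The ideal $P\cap kN$ is $G$-stable and semiprime. Put $R=kN/(P\cap kN)$ and $Q=\Q(R)$, and form the rings
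\begin{align*}
S&=kG/(P\cap kN)kG=R*(G/N), & \Lambda&=Q*(G/N),\\
S_H&=kH/(P\cap kN)kH=R*(H/N), & \Lambda_H&=Q*(H/N),
\end{align*}
where those on the right are the localisations given by (R3). We use the same letter for an element of $G$ and its image in $\Lambda$.
\end{notn}

\begin{propn}\label{propn: control}
Every ideal $I$ of $\Lambda$ satisfies $I=(I\cap\Lambda_H)\Lambda$.
\end{propn}

\begin{proof}
Let $g\in G\setminus H$, and suppose that $ug^{-1}$ commutes with $Q$, where $u\in Q$. We claim that $u=0$. Indeed, $qu=uq^g$ for all $q\in Q$, so $Qu=uQ$. Suppose that $u$ has nonzero image $u_i$ in one of the simple factors $Q_i=\Q(kN/\q_i)$ of $Q$, where $\q_i$ is a minimal prime above $P\cap kN$. Then $Q_iu_i=u_iQ_i$ is a nonzero ideal of $Q_i$, so $u_i$ is a unit. It satisfies $\overline{x}\,u_i=u_i\,\overline{x^g}$ for all $x\in N$. Since $\q_i$ is faithful and $U$-stable, this contradicts Theorem B, and the claim follows.

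Now write $\Lambda=\Lambda_H\oplus\Lambda'$, where $\Lambda'=\sum_{g\notin H}Qg$. Both summands are semisimple $Q$-bimodules, because each $Qg$ is the direct sum of the simple bimodules $Q_ig$. If $h\in H$, $g\notin H$ and $\theta:Qh\to Qg$ is a bimodule homomorphism, then $\theta(h)h^{-1}\in Qgh^{-1}$ commutes with $Q$, so $\theta=0$ by the claim. Hence $\Lambda_H$ and $\Lambda'$ have no isomorphic simple summands, and every sub-bimodule of $\Lambda$ contains its own projection to $\Lambda_H$.

Finally, write $\xi\in I$ as $\sum_g\xi_gg$, where $g$ runs over a transversal to $H$ in $G$ and $\xi_g\in\Lambda_H$. Then $\xi_g$ is the projection of $\xi g^{-1}\in I$, so $\xi_g\in I\cap\Lambda_H$.
\end{proof}

\textit{Proof of Theorem A.} The image $\overline{P}$ of $P$ in $S_H$ is a prime ideal with $\overline{P}\cap R=0$. By (R3), $\mathfrak{P}=\overline{P}\Lambda_H$ is a prime ideal of $\Lambda_H$ with $\mathfrak{P}\cap S_H=\overline{P}$. It is maximal, since $\Lambda_H$ is Artinian. It is also $G$-stable, so $\mathfrak{P}\Lambda=\bigoplus_g\mathfrak{P}g$ is a proper ideal of $\Lambda$, where $g$ again runs over a transversal to $H$.

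Any proper ideal of $\Lambda$ containing $\mathfrak{P}\Lambda$ meets $\Lambda_H$ in $\mathfrak{P}$, and so equals $\mathfrak{P}\Lambda$ by Proposition \ref{propn: control}. Thus $\mathfrak{P}\Lambda$ is maximal, and in particular prime. By (R3) once more, its contraction
$$\mathfrak{P}\Lambda\cap S=\bigoplus_g\overline{P}g=\overline{P}S$$
is a prime ideal of $S$. Its preimage in $kG$ is $PkG$, which is therefore prime.\qed

\end{document}
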